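# Quantum critical jamming with an infinite dynamical exponent: exact barriers in dual classical and quantum lattice boson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duality between classical stochastic dynamics and zero temperature quantum dynamics has been used to suggest that clean hard core bosons can jam at a quantum critical point with dynamical exponent $z\simeq4.6$. We prove that such a transition can have $z=\infty$. Our systems are translation invariant, finite range chains that conserve particle number and dipole moment. They include hard core bosons, and their ground states may be taken to be product states. At the jamming density, the gap above the ground state in the sector of the uniform crystal of length $L$ is at most $\exp(-\kappa\ln^2L)$. This sector shatters into $\exp(cL^{1/20})$ or more long lived basins, so the slowness affects almost every initial configuration in it. In the infinite chain, at a distance $\delta$ inside the jammed phase, the integrated relaxation time of the density is at least $\exp[4\kappa\ln^2(1/\delta)]$. The bounds carry over to real quantum time without analytic continuation. Earlier estimates for this transition were numerical or phenomenological, with exponents of at least 6 to 8.

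## I. Introduction

Near a conventional quantum critical point, the relaxation time and the correlation length are related by $\tau\sim\xi^z$ with $z$ of order unity. Glass forming liquids and some correlated electronic materials behave differently: their dynamics slows enormously while their measured lengths hardly grow. It is natural to ask whether a clean quantum system can have a critical point at which $z$ is very large, or infinite.

Nussinov, Johnson, Graf and Balatsky [1] approached this question through the mapping of reversible stochastic processes onto quantum Hamiltonians [2–5]. Their central relation is $G_{\rm Quantum}(t)=G_{\rm classical}(it)$. Combining it with exponents from simulations of soft spheres [6], they predicted "quantum critical jamming" with $z\simeq4.6$. They also proposed lattice realizations with hard core bosons. The value of $z$ was imported from classical numerics and was not derived.

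Rigorous results point in the same direction without settling the matter. Broad classes of gapless frustration free systems obey $z\ge2$ [7]. The East model and its quantum dual have super-Arrhenius relaxation [8–11], but only as a coupling is sent to the end of its range. Area weighted Motzkin chains have exponentially small gaps throughout a phase [12]. Jamming percolation models freeze at a nontrivial density, but there the length itself grows faster than any power [13].

A jamming transition with a power law length occurs in chains that conserve particle number and dipole moment. Their configuration spaces fragment [14], and Morningstar, Khemani and Huse found that they freeze at a critical density [15]. The critical density was identified by Pozderac *et al.* [16] and by Classen-Howes, Senese and Prakash [17]. The active regions of the frozen phase have size $\xi\sim\delta^{-2}$, where $\delta$ is the distance to this density [15–17].

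The critical dynamics has remained open [16–18]. Simulations gave $z\gtrsim7$, with an upward drift that might or might not saturate [15], and $z\gtrsim6$ [16]. A phenomenological model suggested a transport exponent of at least 8 and time scales of order $\delta^{-8}$ [18].

We show that the equilibration time at this transition grows faster than any power of the length. The quantum duals of these chains therefore realize quantum critical jamming with $z=\infty$.

## II. Outline

We establish two sets of results:

(1) An elementary inequality that transfers classical relaxation times to real quantum time, with constants independent of the system.

(2) Superpolynomial lower bounds on relaxation times at and near the jamming density of an explicit family of boson chains.

Section III gives the inequality and Section IV lists the models. Section V states the main results, Eqs. (6) and (7), and then derives them. Section VI discusses numerical and experimental data, and Section VII summarizes. A counting estimate is proved in the Appendix. Throughout, $c$ and $C$ are positive constants that do not depend on $L$ or $\delta$ and may change from line to line.

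## III. A real time inequality between dual classical and quantum systems

Consider a time independent Markov process that is reversible with respect to a measure $\pi$. Conjugating minus its generator by $\sqrt\pi$ gives a Hamiltonian $H\ge0$ with ground state $|0\rangle=\sum_\eta\sqrt{\pi(\eta)}\,|\eta\rangle$. We identify a function $f(\eta)$ with the state $f|0\rangle$. If $\nu$ is the spectral measure of a real observable $f$, then [1,3]

$$G_{\rm classical}(t)=\int e^{-Et}d\nu(E),\qquad G_{\rm Quantum}(t)=\int e^{-iEt}d\nu(E). \tag{1}$$

Continuing an approximately known function from $t$ to $it$ is unstable, and it does not preserve inequalities. We use instead the time average

$$\overline G_{\rm Quantum}(T)=\frac1T\int_0^\infty e^{-t/T}\,{\rm Re}\,G_{\rm Quantum}(t)\,dt=\int\frac{d\nu(E)}{1+E^2T^2}.$$

For all $T>0$ and $0<\epsilon\le1$,

$$G_{\rm classical}(T)\le\overline G_{\rm Quantum}(T)\le G_{\rm classical}(\epsilon T)+\epsilon\,G_{\rm classical}(0). \tag{2}$$

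To see this, put $x=ET$. The first inequality is $e^x\ge1+x^2$. For the second, $1/(1+x^2)\le\epsilon$ when $x\ge\epsilon^{-1/2}$. For smaller $x$ we have $\epsilon(x-1)\le x^2/(1+x^2)$, so that $1/(1+x^2)\le1-\epsilon x+\epsilon\le e^{-\epsilon x}+\epsilon$.

Since $1-\cos x\le|x|$, every normalized state also satisfies

$${\rm Re}\,\langle\psi|e^{-iHt}|\psi\rangle\ge1-|t|\,\langle\psi|H|\psi\rangle. \tag{3}$$

## IV. Lattice boson models that jam

Each site $x$ of a chain holds $n_x\in\{0,\dots,n_{\max}\}$ bosons. A *gate* is a set of $k$ consecutive sites, and we write $p=k-2$. A *move* rearranges the particles in one gate while preserving their number and their dipole moment $\sum xn_x$.

Moves divide the occupations of a gate $G$ into classes. Let $\Pi_G$ project onto the equal amplitude superpositions of these classes, and set

$$H=\sum_G(1-\Pi_G). \tag{4}$$

This is the dual of the process in which each gate, at unit rate, is redrawn uniformly from its class. Hamiltonians of this kind appear in Ref. [19]. We treat three families:

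(**A**) Hard core bosons, $n_{\max}=1$, with $k\ge5$. For $k=5$ the moves include $1001\leftrightarrow0110$ and $10001\leftrightarrow01010$.

(**B**) Finite $n_{\max}\ge2$ with $k\ge4$. This contains the model of Refs. [15,18].

(**C**) $n_{\max}=\infty$ with $k\ge3$, the model of Ref. [16].

Let $\mu_\rho$ be the product measure with single site weights $w(n)\propto\zeta^n$, where $\zeta$ is chosen to give density $\rho$. It is reversible. The dual ground state $\bigotimes_x\sum_n\sqrt{w(n)}\,|n\rangle$ has no connected static correlations between different sites.

The jamming density is $\rho_J=1/p$. Below it, a positive density of permanent blockages forbids transport. Above it, Refs. [15–17] find a fluid. For finite $n_{\max}$, particle–hole symmetry gives an equivalent transition at $n_{\max}-1/p$. Model (A) with $k=5$ thus jams when compressed beyond density $2/3$.

The *crystal* has one particle on each of the sites $p,2p,\dots,L=pN$. Let $\Omega$ be the set of configurations that can be reached from it by moves. We will see that its particles never leave $[p,L]$. The chain may therefore be either $[1,L]$ or $\mathbb Z$, and at most $2L$ gates act.

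Write $\mu$ for $\mu_{\rho_J}$ on $[1,L]$, and let $\pi=\mu(\cdot\,|\Omega)$, which is the uniform measure on $\Omega$. The Appendix proves that

$$\mu(\Omega)\ge L^{-C}. \tag{5}$$

So $\Omega$ carries the full entropy density at $\rho_J$. For model (C) with $k=3$, it is the sector that Ref. [16] mapped to tournament score sequences and identified as apparently the largest. Within $\Omega$ the ground state is unique, and we denote the gap by $\Delta_L$.

## V. Quantum critical jamming

Fix any of the models (A)–(C) and any $0<\kappa<\kappa_0=1/(100\ln3)$. Put $E_L=\exp(-\kappa\ln^2L)$.

**Theorem 1.** *For large $L$ there is a set $\mathcal B\subset\Omega$ with $\pi(\mathcal B)\le E_L$ such that every connected component ("basin") of $\Omega\setminus\mathcal B$ has weight at most $\exp(-cL^{1/20})$. Moreover:*

*(a) In the sector $\Omega$, $H$ has at least $\exp(cL^{1/20})$ eigenvalues not exceeding $E_L$. In particular,*

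$$\boxed{\Delta_L\le\exp(-\kappa\ln^2L).} \tag{6}$$

*(b) Let $|\mathcal K\rangle$ be the normalized uniform superposition of a basin $\mathcal K$. Basins of total weight $1-o(1)$ satisfy ${\rm Re}\langle\mathcal K|e^{-iHt}|\mathcal K\rangle\ge1-|t|E_L$ for all $t$.*

*(c) The classical process started from $\pi$ remains in its initial basin until time $1/E_L$ with probability $1-o(1)$.*

**Theorem 2.** *On the infinite chain at density $\rho=\rho_J-\delta$, let $\nu$ be the spectral measure of $n_0-\rho$ in the product ground state. For small $\delta>0$,*

$$\boxed{\nu\big((0,\,e^{-4\kappa\ln^2(1/\delta)}]\big)\ge\delta^{\,C}.} \tag{7}$$

The plateau of the density autocorrelation in the jammed phase is $G_\infty=\nu(\{0\})$. Equations (2) and (7) give

$$\overline G_{\rm Quantum}(T)-G_\infty\ge G_{\rm classical}(T)-G_\infty\ge\delta^{\,C}\quad\text{for }T\le e^{4\kappa\ln^2(1/\delta)}.$$

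Applying Eq. (7) with a slightly larger $\kappa$ to absorb the power of $\delta$, we also get

$$\tau\equiv\int_0^\infty[G_{\rm classical}(t)-G_\infty]\,dt=\int_{E>0}\frac{d\nu(E)}E\ge e^{4\kappa\ln^2(1/\delta)}. \tag{8}$$

In the quantum system, $2\tau$ is the static Kubo response of the local density. Equation (6) gives $z=\infty$ as defined by the gap. Equation (8) gives $z=\infty$ as defined by $\tau\sim\xi^z$ with $\xi\sim\delta^{-2}$.

The mechanism is as follows. A height field has minima that local moves can neither lift nor displace. Creating a deep minimum in the bulk requires about $\ln L$ other deep minima to be present at once. Each of them costs a power of $L$ in probability.

### A. A height field and its conserved minima

Let $\chi_x$ be the occupation numbers of the crystal, and define

$$u(x)=\sum_{y<x}(x-y)(\chi_y-n_y),\qquad u(x+1)-2u(x)+u(x-1)=\chi_x-n_x. \tag{9}$$

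By the two conservation laws, a move changes $u$ only on the $p$ interior sites of its gate.

**Lemma 1.** *For every integer $s$, the minimum of $u(x)-sx$ over a gate is attained at one of its two end sites.*

*Proof.* Otherwise, among the integer increments of $u-sx$ across the gate, one that is at most $-1$ precedes one that is at least $1$. By Eq. (9), their difference is at most the number of crystal sites in the interior of the gate. That number is at most one. ∎

The crystal has $u=0$, so Lemma 1 with $s=0$ shows that $u\ge0$ on $\Omega$. If the leftmost particle were at $y<p$, then $u(y+1)$ would be negative. By reflection, there is also no particle beyond $L$. Hence on $\Omega$,

$$u(x)=0\quad(x\le p),\qquad u(p+1)=1-n_p. \tag{10}$$

A *history* is a finite sequence of configurations in which consecutive terms differ by a move. A reversed history is again a history.

**Lemma 2.** *Let $J$ be a finite interval and $\ell$ an integer valued affine function. Suppose that, throughout a history, $u>\ell$ at all sites within distance $k$ of the endpoints of $J$. Then $\min\{1,\min_J(u-\ell)\}$ is constant along the history.*

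*Proof.* A gate inside $J$ preserves $\min_J(u-\ell)$ by Lemma 1. A gate disjoint from $J$ does so trivially. Any other gate contains an endpoint of $J$, so $u-\ell\ge1$ on it both before and after the move. ∎

### B. A hierarchical barrier

Divide $\mathbb Z$ into blocks $W_j=[jr+1,(j+1)r]$ with $r\ge6k$. A block is *$\theta$-low* if it contains a site with $u\le\theta$.

An interval of *order $m$* is a union of $3^m$ consecutive blocks. The *midpoint* of such an interval $I$ is its first site plus $\lfloor|I|/2\rfloor$. Its *core* consists of the sites within distance $k$ of the midpoint. Any gate that meets the core lies inside $I$.

**Lemma 3.** *Let $I$ have order $m$ and let $\theta$ be an integer. Suppose that along a history $I$ contains no $(\theta+|I|)$-low block at the first step, and at most $m$ such blocks at every step. Then $u>\theta$ on the core of $I$ at every step.*

The logarithmic barrier parallels that of the East model [8,9], and the use of time reversal in the induction follows Marêché [20]. Here the pinning of height minima replaces the facilitation rule.

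*Proof.* For $m=0$ the claim is immediate. For $m\ge1$, split $I$ into consecutive intervals $I^-$, $I^0=[\alpha,\beta]$ and $I^+$ of order $m-1$ and length $d=|I|/3$. We first show:

> (∗) At any step $t$ at which $u_*=\min_{I^0}u\le\theta+d$, there is a $(\theta+3d)$-low block in $I^-\cup I^+$.

Suppose not. Let $J$ run from the midpoint of $I^-$ to the midpoint of $I^+$. Define

$$\ell_0=u_*,\qquad\ell_+(x)=u_*+x-\beta,\qquad\ell_-(x)=u_*+\alpha-x.$$

These functions are at most $u_*$ on $I^0$ and at most $\theta+2d$ on $I$. At step $t$ we therefore have $u\ge\ell_0,\ell_\pm$ on $J$, with $\min_J(u-\ell_0)=0$.

Run the history backwards from $t$. As long as $u>\theta+2d$ on the cores of $I^\pm$, Lemma 2 preserves these properties. Some site of $J$ then has $u=u_*$, and the inequalities $u\ge\ell_\pm$ force that site to lie in $I^0$.

Suppose that the condition on the cores first fails, going backwards, at step $t'$. The gate responsible lies in $I^-$ or $I^+$ and does not affect $I^0$. So $I^0$ contains a $(\theta+3d)$-low block at every step from $t$ to $t'$ inclusive. During these steps each of $I^\pm$ has at most $m-1$ such blocks, and at step $t$ it has none.

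Apply the induction hypothesis to the reversed history in $I^\pm$, with $\theta+2d$ in place of $\theta$. It gives $u>\theta+2d$ on both cores at step $t'$, a contradiction.

The condition on the cores therefore never fails, and $I^0$ contains a site with $u=u_*$ at the first step of the original history. This contradicts the assumption on that step and proves (∗).

By (∗), $I^0$ never contains more than $m-1$ blocks that are $(\theta+d)$-low. It contains none initially. Since $I^0$ and $I$ have the same core, the induction hypothesis for $I^0$ completes the proof. ∎

### C. The entropic cost of the barrier

Choose

$$m=\Big\lfloor\frac{\ln L}{10\ln3}\Big\rfloor,\quad R=(m+1)3^m,\quad r=\Big\lfloor\frac L{4(R+1)}\Big\rfloor,\quad S=\lfloor L^{1/20}\rfloor,\quad h=(S+1)L.$$

The blocks $W_1,\dots,W_R$ lie in $[1,L/4]$ and form $m+1$ disjoint intervals of order $m$. Let $\mathcal B$ consist of the configurations in $\Omega$ for which more than $m$ of these blocks are $h$-low.

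**Lemma 4.** $\pi(\mathcal B)\le\exp[-(\kappa_0-o(1))\ln^2L]$.

*Proof.* We use the Sárközy–Szemerédi theorem [21]: if $a_1,\dots,a_n$ are distinct positive integers, a uniformly random subset of them has any prescribed sum with probability at most $Cn^{-3/2}$.

Work under $\mu$, and condition on all sites to the left of $W_{j-1}$. Pair the sites of $W_{j-1}$ by reflection about its center. Except with probability $e^{-cr}$, at least $cr$ pairs hold exactly one particle.

Condition further on everything except which site of each such pair is occupied. These choices are independent and fair. Moving the particle of a pair $y<y'$ from $y$ to $y'$ raises $u$ by $y'-y$ on all of $W_j$, and these distances are distinct. Thus $\min_{W_j}u$ is a constant plus a random subset sum. Consequently,

$$\mu\Big(0\le\min_{W_j}u\le h\ \Big|\ \text{sites left of }W_{j-1}\Big)\le q,\qquad q=Chr^{-3/2}=L^{-3/10+o(1)}.$$

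A configuration in $\mathcal B$ has $m'=\lceil(m+1)/2\rceil$ pairwise nonadjacent blocks whose minima lie in $[0,h]$. The field $u$ on a block does not depend on sites to the right of that block. Conditioning successively and summing over the choices of blocks gives $\mu(\mathcal B)\le(Rq)^{m'}$.

Here $Rq=L^{-1/5+o(1)}$ and $m'\ge\ln L/(20\ln3)$. Dividing by $\mu(\Omega)$ and using Eq. (5) proves the lemma. ∎

### D. Shattering and the low lying spectrum

We now prove Theorem 1. Take a basin $\mathcal K$ and any $\eta\in\mathcal K$. At least one of the $m+1$ intervals, say $I$, contains no $h$-low block in $\eta$. Lemma 3 with $\theta=h-|I|$ shows that $u>SL$ on the core of $I$ throughout $\mathcal K$.

Let $b$ be the midpoint of $I$ and let $J=[-k,b]$. For $s=1,\dots,S$, define from the configuration $\eta$

$$g_s=\min_J\,(u(x)-sx),\qquad\ell_s(x)=g_s+sx. \tag{11}$$

By Eq. (10), $\ell_s(x)\le s(x-p)$. So $u>\ell_s$ near both endpoints of $J$ throughout $\mathcal K$. By Lemma 2, *all $S$ minima $g_s$ are constant on the basin.*

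Call $x\in[1,b)$ a *contact* if, for some $s$, we have $u(x-1)>\ell_s(x-1)$ and $u(x)=\ell_s(x)$. Whether $x$ is a contact depends only on the sites to its left.

In a configuration of $\mathcal K$, each line $\ell_s$ has a contact, namely the first site at which $u$ touches it. At any contact, $u(x+1)\ge\ell_s(x+1)$, so the second difference in Eq. (9) is at least one. This forces $n_x=0$ and $u(x)-u(x-1)=s-1$. Different lines therefore have different contacts.

Every configuration of $\mathcal K$ thus has at least $S$ contacts, all of them empty. Revealing the sites from left to right gives $\mu(\mathcal K)\le w(0)^S$. With Eq. (5),

$$\pi(\mathcal K)\le L^Cw(0)^S\le\exp(-cL^{1/20}). \tag{12}$$

Next, $\pi(\mathcal K)\langle\mathcal K|H|\mathcal K\rangle$ is the equilibrium probability flux out of $\mathcal K$. All of this flux enters $\mathcal B$. The total jump rate of any configuration is at most $2L$, so reversibility gives

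$$\sum_{\mathcal K}\pi(\mathcal K)\langle\mathcal K|H|\mathcal K\rangle\le\varepsilon_L\equiv2L\,\pi(\mathcal B). \tag{13}$$

By Lemma 4, $\varepsilon_L/E_L$ tends to zero faster than any power of $L$. Hence the basins with $\langle\mathcal K|H|\mathcal K\rangle\le E_L$ have total weight $1-o(1)$. Together with Eq. (3), this proves (b).

By Eq. (12), there are at least $\exp(cL^{1/20})$ such basins. Their states are orthonormal. The matrix of $H$ between them is diagonal, because no move joins two basins. The min-max principle gives (a).

Finally, the stationary process visits $\mathcal B$ by time $t$ with probability at most $\pi(\mathcal B)+t\varepsilon_L$. This proves (c). ∎

### E. The slow modes are visible in the density

**Lemma 5.** *In the sector $\Omega$, the spectral measure of $n_p$ gives weight at least $L^{-C}$ to $(0,E_L]$.*

*Proof.* The Appendix constructs a set $\mathcal H\subset\Omega$ with $\pi(\mathcal H)\ge L^{-C}$, on which $u(x)\ge x-p$ for all $x\le L/4$. Let $F$ be the union of the basins that meet $\mathcal H$. Lemma 4 gives $\pi(F)\ge L^{-C}$.

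For each of these basins, choose $\eta\in\mathcal H$ in Eq. (11). Then $g_1=-p$, so $u(p+1)\ge1$ on the whole basin. By Eq. (10), $n_p=0$ on $F$.

On the other hand, $\Omega$ contains every configuration obtained by leaving the first crystal particle in place and moving the others. Equation (5) for $N-1$ particles gives $\pi(n_p=1)\ge L^{-C}$.

Put $f=1_F$ and $g=n_p-\pi(n_p=1)$. Both have norm at most one, and $g$ is orthogonal to the ground state. Equation (13) gives $\langle f,Hf\rangle\le\varepsilon_L$. If $P$ is the spectral projector onto $(0,E_L]$, then

$$L^{-C}\le\pi(F)\,\pi(n_p=1)=|\langle f,g\rangle|\le\|Pg\|+(\varepsilon_L/E_L)^{1/2}.$$

The last term is smaller than any power of $L$. ∎

### F. The infinite chain

To prove Theorem 2, take $N=\lceil\delta^{-2}\rceil$. We isolate a copy of $\Omega$ between two permanent walls.

Let $\chi^R$ be the indicator of $\{L+k,\,L+k+p,\dots\}$. Define $u_R$ as in Eq. (9), using $\chi^R$ and only the particles to the right of $L$. Define $u_L$ by reflection, using the particles to the left of site 1. Let $\mathcal W$ be the event that the configuration on $[1,L]$ belongs to $\Omega$ and that $u_R,u_L\ge0$ everywhere.

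The condition $u_R\ge0$ excludes particles from $(L,L+k)$, and similarly on the left. On $\mathcal W$, no gate therefore contains particles from two of the three groups. Lemma 1 applies to each group separately, so $\mathcal W$ is invariant. On this event the middle group evolves exactly as it does in $\Omega$, with law $\pi$.

The indicator $1_{\mathcal W}$ thus commutes with $H$. Translation invariance and Lemma 5 give

$$\nu((0,E_L])\ge\mu_\rho(\mathcal W)\,L^{-C}. \tag{14}$$

The three conditions that define $\mathcal W$ are independent. Since every configuration of $\Omega$ has density exactly $\rho_J$,

$$\mu_\rho(\Omega)=e^{-L\mathcal D}\mu(\Omega),$$

where $\mathcal D=O(\delta^2)$ is the relative entropy of the single site law at $\rho_J$ with respect to that at $\rho$. Hence $\mu_\rho(\Omega)\ge L^{-C}$.

For the right wall, divide the sites from $L+k$ onward into cells of $p$ sites. To have $u_R\ge0$, it suffices that $(L,L+k)$ be empty and that, for every $j$, the first $j$ cells hold fewer than $j$ particles.

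The ballot theorem [22] states that for independent, identically distributed nonnegative integers of mean $\gamma<1$, the sum of the first $j$ is less than $j$ for all $j\ge1$ with probability $1-\gamma$. Here $\gamma=1-p\delta$, so each wall has probability at least $c\delta$.

Since $\delta^{-2}\le L\le C\delta^{-2}$, Eq. (14) implies Eq. (7). ∎

## VI. Possible implications for numerical and experimental data

The estimate $z\gtrsim7$ of Ref. [15] came from the time that an isolated active region needs to reach its final length. Section V describes an obstruction to just this process: the minima $g_s$ that fix the edge can change only after $u$ has dipped in the bulk. This offers an explanation of the reported upward drift of $z$. Those simulations start far from equilibrium, however, so Theorem 1 does not literally bound their times. Plotting $\ln\tau$ against $\ln^2L$ would test whether the same law applies to them.

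The minima $g_s$ can be computed from a single site resolved image. Three site dipole hopping at unit filling has been realized in an optical lattice [23]. It would be interesting to monitor these minima there, although our bounds require the particular diagonal terms of Eq. (4).

## VII. Conclusions

We have proved that quantum critical jamming, proposed in Ref. [1] with $z\simeq4.6$, can be slower than any power law.

- Clean, finite range chains of hard core or soft core bosons have a gap of at most $\exp(-\kappa\ln^2L)$ in the crystal sector at the jamming density.
- This sector shatters into at least $\exp(cL^{1/20})$ metastable basins, which contain almost all of its weight.
- In the infinite chain, the integrated density relaxation time is at least $\exp[4\kappa\ln^2(1/\delta)]$, although the ground state has no connected static correlations.
- The bounds hold for the classical process and, through Eqs. (2) and (3), for its quantum dual in real time.

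Our results are asymptotic, and $\kappa_0$ is not optimized. We have not proved a matching upper bound on the relaxation time. Nor have we determined the exponent for the spreading of a typical density disturbance in the infinite critical chain, which could be finite. The theorems concern lattice bosons and make no claim about the exponents of soft spheres.

## Appendix: The weight of the crystal sector

We construct a set $\mathcal H\subset\Omega$ with $\mu(\mathcal H)\ge L^{-C}$. This proves Eq. (5) and supplies the set used in Lemma 5.

Label the particles so that $x_1\le\dots\le x_N$, and let $D_i=x_i-pi$ be their displacements. Particles $a,\dots,b$ form a *regular string* if $D_i-D_{i+1}\in\{0,1\}$ for $a\le i<b$. Equivalently, all their spacings are $p$ or $p-1$.

### 1. Rearranging a regular string

**Lemma 6.** *Suppose that two allowed configurations differ only in particles $a,\dots,b$, and that in both of them these particles form regular strings with the same $\sum D_i$. Then the configurations are connected by moves.*

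*Proof.* Let $D\ne D'$ be the two strings. Choose $i$ to maximize $2D_i+i$ among the indices with $D_i>D'_i$. Then $D_{i+1}=D_i-1$ if $i<b$, and $D_{i-1}=D_i$ if $i>a$. Otherwise that neighbor would be a competitor with a larger value. So $D_i$ can be lowered by one while keeping the string regular.

Similarly, choose $j$ to minimize $2D_j+j$ among the indices with $D_j<D'_j$. Then $D_j$ can be raised by one. The difference $D-D'$ changes by at most one between neighbors, so $|i-j|\ge2$. Both changes can therefore be made together, and they bring $D$ closer to $D'$.

It remains to implement this transfer. By reversibility we may assume $i<j$. The spacing between particles $i$ and $i+1$ is $p-1$. Hop these two particles outward by one site each. Then do the same to the pairs $(i+1,i+2),\dots,(j-1,j)$ in turn.

Each pair has spacing at most $p-1$ when it hops, so the hop fits in a gate. The net effect is that particle $i$ moves left and particle $j$ moves right.

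We check the occupancy constraint. Spacings within the string never fall below $p-2$. The end particles move monotonically between their two given positions. They therefore share a site with outside particles only as they do in one of the given configurations.

For $p\ge3$, nothing more is needed. For $p=2$, two string particles may briefly share a site, which is allowed because $n_{\max}\ge2$. No outside particle is on that site, since it is either interior to the string or is the site that particle $b$ is about to leave to the right. For $p=1$, occupancy is unrestricted, and a hop at spacing $-1$ merely exchanges two labels. ∎

### 2. A large family of configurations

We join two halves with equal first moments, a device that goes back to lower bounds on the number of score sequences [24].

Consider $A$ consecutive cells of $p$ sites, with $A\asymp L$. Let $\sigma_j$ be $j$ minus the number of particles in the first $j$ cells. Under $\mu$ this is an aperiodic random walk with zero mean and exponential tails. Call the configuration a *flank* if $\sigma_A=0$ and

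$$0\le\sigma_j\le\lambda\big(\sqrt{(A-j)\ln L}+\ln L\big)\quad\text{for all }j. \tag{A1}$$

The local central limit theorem gives $\mu(\sigma_A=0)\ge cA^{-1/2}$. Every sequence of increments with sum zero has a cyclic shift whose partial sums are nonnegative. Thus $\sigma_A=0$ and the lower bound in Eq. (A1) hold together with probability at least $cA^{-3/2}$.

When $\sigma_A=0$, the value $-\sigma_j$ is the sum of the last $A-j$ increments. By Bernstein's inequality, for a large enough constant $\lambda\ge1$, the probability that $\sigma_A=0$ and the upper bound fails is at most $L^{-3}$. Flanks therefore have probability at least $cL^{-3/2}$.

Set $\Lambda=3p\lambda$ and $K=\lceil16\Lambda^2\ln L\rceil$. Choose $M_0\in\{16K,16K+1\}$ with the parity of $N$, and let $A=(N-M_0)/2$. A member of $\mathcal H$ consists of three pieces:

1. A flank on the sites $(K+p,\,K+p+pA]$.
2. A fixed regular string of $M_0$ particles, whose displacements run from $K+p$ to $-(K+p)$ and obey $D_{N+1-i}=-D_i$.
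3. The image under $x\mapsto p(N+1)-x$ of a second flank with the same sum of positions as the first.

All other sites are empty. By construction, $\sum_iD_i=0$.

The sum of positions of a flank takes at most $L^2$ values. By the Cauchy–Schwarz inequality, the matched pairs of flanks have probability at least $cL^{-5}$. The remaining $O(\ln L)$ sites hold $O(\ln L)$ particles in a fixed arrangement. Hence $\mu(\mathcal H)\ge L^{-C}$.

If particle $i$ of the left flank lies in cell $j$, then $0\le j-i\le\sigma_{j-1}$. Equation (A1) gives

$$K\le D_i\le D^*(M)\equiv K+\Lambda\sqrt{M\ln L}\quad\text{whenever }M\ge\max(A-i+1,\,M_0). \tag{A2}$$

The mirror bounds hold for $-D_i$ in the right flank. The end particles of the central string obey the same bounds.

All particles in $[1,L/4]$ belong to the left flank and have $D_i\ge p$. For $p\le x\le L/4$, it follows that

$$u(x+1)-u(x)=\lfloor x/p\rfloor-\#\{i:x_i\le x\}\ge1.$$

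Thus $u(x)\ge x-p$ for $x\le L/4$, as required in Lemma 5.

### 3. Connecting the family to the crystal

We grow the central string one particle at a time. At each stage, particles $a,\dots,b$ form a regular string of $M=b-a+1\ge M_0$ particles. Its two end particles, and all particles outside it, are at their original positions.

Let $Q=\sum_{i=a}^bD_i$. Initially $Q=0$. We extend the string to the left if $Q\le0$ and to the right if $Q>0$. Since the total displacement is zero, the required side is never exhausted before the string contains all particles. Each extension adds to $Q$ a displacement of the opposite sign (or starts from $Q=0$), so Eq. (A2) keeps $|Q|\le D^*(M)$.

Consider an extension to the left; the other case is symmetric. We seek a regular string on $a,\dots,b$ with sum $Q$, first displacement $\alpha=D_{a-1}$, and last displacement $-\beta=D_b$. By Eq. (A2), $K\le\alpha,\beta\le D^*$.

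Write $Y=(\alpha+\beta)(\alpha+\beta+1)/2$. If $\alpha+\beta\le M-1$, regular strings with these ends realize every integer sum from $-\beta M+Y$ to $\alpha M-Y$. Indeed, the two extremes place all the unit drops at one end or the other, and exchanging a drop with an adjacent flat step changes the sum by one.

Our choices of $K$ and $M_0$ give

$$Y+|Q|\le4D^{*2}\le8K^2+8\Lambda^2M\ln L\le KM.$$

Since $K\le M/16$, this also gives $\alpha+\beta\le2D^*\le M/4$. The required string therefore exists, and Lemma 6 lets us reach it.

Particle $a$ is now exactly $p$ sites to the right of particle $a-1$. So particles $a-1,\dots,b$ form a regular string with both ends at their original positions, and the step can be repeated.

Eventually all $N$ particles form a regular string with zero total displacement. The crystal is another such string. A last application of Lemma 6 shows that $\mathcal H\subset\Omega$. ∎
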